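\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\def\stau{{\widetilde\tau}}

\begin{document}

\title{Cosmogenic Neutrinos and the Identification of Quasi-stable Staus in a Kilometer of Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how staus produced by cosmogenic neutrinos can be separated from muons event by event. We cut on the ratio of the energies deposited before and after a point on the track, and derive a bound on the muon passing probability that holds for any muon spectrum and multiplicity. With this probability set to $10^{-6}$, a 150 GeV stau that deposits a tenth of its energy can be identified after 200 m of ice, where earlier estimates called for tens of kilometers. Over 1 km the cut keeps more than $10^{-3}$ of single staus of $10^8$ GeV, and raises the stau to muon ratio more than a thousandfold. We also show that as the allowed passing probability goes to zero, no analysis of the energy losses can improve the leading exponent of the efficiency by more than about 0.2\%.
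\end{abstract}

\maketitle

\section{INTRODUCTION}

Neutrino telescopes may be able to see supersymmetric particles produced far outside their instrumented volume. If the gravitino is the lightest superpartner and the stau is the next lightest, a stau made in a neutrino-nucleon collision can cross thousands of kilometers of rock \cite{ABC,AKR}. Its radiative energy loss is below that of a muon by roughly the mass ratio \cite{RSS}, and the long range offsets much of the small production cross section.

Reno, Sarcevic and Uscinski (RSU) evaluated the stau flux induced by cosmogenic neutrinos \cite{RSU}. At an energy of $2\times10^6$ GeV and the best nadir angle they found 125 to 280 staus per muon, depending on the weak couplings of the stau. They also showed that the mean energy loss does not reveal this ratio. A stau resembles a muon with the same Lorentz factor, and such muons are far more numerous. As a remedy, they noted that a stau can make one deposit larger than the whole energy of the muon it resembles. From the rates of losses above 1\% and 10\% of the energy, they estimated that a few tens of kilometers of track are needed to exclude a more energetic muon.

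Other studies rely on different signatures. Two parallel tracks are distinctive \cite{ABC,AKR,Ando}, but only when they are resolved. Searches without this requirement look for an excess in the angular distribution \cite{MB,IC}. A recent study mentions that shower characteristics might separate staus from muons, but works with the mean loss \cite{BRS}. We know of no single-track stau selection with a derived bound on the muon background.

Several of our ingredients are known. The signature of a large deposit on a faint track is due to RSU, and a rise in brightness has also been proposed for $\tau\to\mu$ decays \cite{DRC}. IceCube selects single muons by their peak to median energy loss \cite{ICmu}. The pair meter method uses soft $e^+e^-$ pairs to measure muon energies \cite{pairmeter}. The Laplace exponent of the energy loss is a standard transport tool (see, e.g., Ref.~\cite{MB26}), and we combine it with Ville's inequality \cite{Ville}.

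We first obtain a closed lower bound on this exponent from pair production. We use it to construct a cut with a guaranteed muon rejection, and evaluate the stau acceptance and the observable stau to muon ratio. Finally we compare the cut with the best possible analysis. All numbers follow from closed formulas; no simulation is used.

\section{Characteristic Energy and Distance Scales}

We measure the distance $x$ along the track in km of ice, with density 0.917 g/cm$^3$ and radiation length $X_0=39.4$ cm. Pair production by a lepton of mass $M$ is governed by two constants,
\begin{equation}
c_p=\frac{14\alpha}{9\pi X_0}=9.2\ {\rm km}^{-1},\qquad v_0=e^{10/21}\,\frac{m_e}{M}.
\end{equation}
For muons $v_0=7.786\times10^{-3}$. In numerical work we lower $c_p$ to $9.0$ km$^{-1}$ as a margin.

The number of pairs per km with fractional energy above $v\ll v_0$ is about $(c_p/2)\ln^2(v_0/v)$. For a muon and $v=10^{-4}$ this is close to 90. The hard losses counted by RSU are much rarer. The gain in length comes from using the soft pairs, whose summed energy is enough for our purpose.

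For a stau with Lorentz factor $\gamma$, the natural unit of energy is $E_*=m_\mu\gamma$. We write a deposit as $\epsilon=kE_*$, so that $k=v\,m_\stau/m_\mu$. For $m_\stau=150$ GeV, the RSU thresholds $v=0.1$ and $0.01$ are $k=142$ and $14.2$. Colliders now exclude this mass \cite{BRS}, and we keep it only for comparison. Our formulas involve the stau mass only through $\gamma$ and $k$, and a heavier stau has a larger $k$ at the same $v$.

For the leptons we use the standard pair cross section with complete screening and without Landau-Pomeranchuk-Migdal (LPM) suppression. We treat deposits as local. For the stau we neglect recoil, weak interactions and decay inside the detector. Within these approximations, and the photonuclear model of Sec.~III\,C, the inequalities below are rigorous.

\section{Lepton and Stau Energy Deposits}

\subsection{Pair Production Spectrum}

We start from the Kokoulin-Petrukhin cross section, as given in Eqs.~(A9) and (A10) of Ref.~\cite{DRSS}. We drop the term $\phi_l$ and the term proportional to $v^2/(1-v)$, both positive. We also replace the logarithm $L_e$ by the radiation logarithm, which is its minimum under complete screening. The rate per unit length then obeys
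\begin{align}
\frac{d\Gamma}{dv}&\ge\frac{1-v}{v}\,n(u),\qquad u=\frac{v}{\sqrt{1-v}},\label{rate}\\
n(u)&=\frac{3c_p}{28}\int_{-1}^1d\rho\,B,\qquad \xi=\Bigl(\frac{Mu}{2m_e}\Bigr)^2(1-\rho^2),\nonumber
\end{align}
where
\begin{align}
B&=[2+\rho^2+\xi(3+\rho^2)]\ln\Bigl(1+\frac1\xi\Bigr)+\frac{1-\rho^2}{1+\xi}-3-\rho^2\nonumber\\
&=\int_0^1dt\,\frac{2+\rho^2-(3+\rho^2)t}{t+\xi}+\frac{1-\rho^2}{1+\xi}.
\end{align}
The numerator under the integral decreases with $t$ and has a positive mean. Chebyshev's integral inequality then gives $B>0$ and $\partial B/\partial\xi<0$, so $n$ is positive and decreasing.

The quantity that controls an unusually quiet track is
\begin{equation}
\Phi(s)=\int_0^1dv\,\frac{d\Gamma}{dv}\,[1-(1-v)^s].
\end{equation}
For $M\ge m_\mu$ and $z=sv_0\ge1$ it satisfies
\begin{equation}
\Phi(s)\ge\phi(z)\equiv\frac{c_p}{2}\Bigl[(\ln z+\gamma_E)^2+2.94-\frac{1.2}{z}\Bigr],\label{phi}
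\end{equation}
where $\gamma_E$ is Euler's constant.

To derive this we need the moments of $n$. For $0<p<1$,
$$\int_0^\infty d\xi\,\xi^{p-1}B=\frac{\pi}{\sin\pi p}\Bigl[\frac{2+\rho^2}{p}-\frac{3+\rho^2}{1+p}+1-\rho^2\Bigr].$$
The remaining integral over $\rho$ has the weight $(1-\rho^2)^{-p}$, with norm $\sqrt\pi\,\Gamma(1-p)/\Gamma(\frac32-p)$ and $\langle\rho^2\rangle=1/(3-2p)$. Hence
\begin{align}
&\int_0^\infty du\,u^{2p-1}n(u)=\frac{c_p}{4p^2}\Bigl(\frac{2m_e}{M}\Bigr)^{2p}f(p),\label{mellin}\\
&f(p)=\frac{\pi p}{\sin\pi p}\,\frac{3\sqrt\pi\,\Gamma(1-p)}{28\,\Gamma(\frac52-p)}\,\frac{7-5p+2p^2-2p^3}{1+p}.\nonumber
\end{align}
At small $p$, $\ln f=(\frac{20}{21}-2\ln2)p+2\kappa p^2+\dots$ with $\kappa=607/441$. The right side of Eq.~(\ref{mellin}) is therefore $(c_p/4p^2)\,v_0^{2p}(1+2\kappa p^2+\dots)$. At $p=1/2$ we recover the mean loss
\begin{equation}
b_p=\int_0^\infty n\,du=\frac{19\pi^2}{56}\,c_p\frac{m_e}{M},
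\end{equation}
which is $0.146$ km$^{-1}$ for muons.

Next we separate the logarithm, $n=c_p\ln(v_0/u)+r(u)$, where
\begin{align*}
r=\frac{3c_p}{28}\int_{-1}^1d\rho\Bigl[&(2+\rho^2)\ln(1+\xi)-\frac{(1-\rho^2)\xi}{1+\xi}\\
&+(3+\rho^2)\,\xi\ln(1+1/\xi)\Bigr].
\end{align*}
Both $\ln(1+\xi)$ and $\xi\ln(1+1/\xi)$ are below $0.805\sqrt\xi$. Since $\int(5+2\rho^2)\sqrt{1-\rho^2}\,d\rho=11\pi/4$, we find $r\le0.6\,c_pu/v_0$.

Now consider $\Phi_0=\int_0^\infty(1-e^{-su})\,n\,du/u$. We insert a factor $u^{2p}$, and use Eq.~(\ref{mellin}) together with
$$\int_0^\infty du\,u^{q-1}e^{-su}\ln\frac{v_0}{u}=-v_0^q\,\partial_q[\Gamma(q)z^{-q}].$$
The poles cancel as $q=2p\to0$, leaving
\begin{equation}
\Phi_0=\frac{c_p}{2}\Bigl[(\ln z+\gamma_E)^2+\frac{\pi^2}{6}+\kappa\Bigr]-\int_0^\infty\frac{du}{u}e^{-su}r.\label{phi0}
\end{equation}
The last integral is at most $0.6\,c_p/z$.

It remains to restore the recoil. We have $dv/v\ge(1-v)\,du/u$ and, by concavity,
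$$1-(1-v)^s\ge1-e^{-sv}\ge\sqrt{1-v}\,(1-e^{-su}).$$
With Eq.~(\ref{rate}), the integrand of $\Phi$ is at least $(1-v)^{5/2}\ge1-5u/2$ times that of $\Phi_0$. Thus $\Phi\ge\Phi_0-5b_p/2$, where $5b_p/2\le0.081\,(c_p/2)$. Inserting Eq.~(\ref{phi0}) gives Eq.~(\ref{phi}).

\subsection{Muon Tracks}

Let $W(x)$ be the visible energy deposited between the entry point and $x$. Let $D(x)$ be the visible energy deposited from $x$ to the exit point $L$. We fix $z\ge1$, a mass $M$, and an allowed passing probability $P_0=e^{-\Lambda}$. A track is selected if at some $x$ it has $D(x)>0$ and
\begin{equation}
\frac{W(x)}{D(x)}\le g(x)\equiv\exp\Bigl[\frac{v_0}{z}\bigl(x\phi(z)-\Lambda\bigr)\Bigr]-1.\label{cut}
\end{equation}
For a track made by any number of leptons with masses between $m_\mu$ and $M$, and with any energies,
\begin{equation}
{\rm Prob(selected)}\le P_0.\label{main}
\end{equation}
The bound already includes the scan over $x$. Bremsstrahlung, photonuclear scattering, ionization, muon pair production and decays may be arbitrary. We require only that energy is conserved, and that energy carried off by neutrinos does not return.

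For the proof, let ${\cal E}(x)$ be the total lepton energy at $x$. Let ${\cal E}_i$ be its value just before the $i$th $e^+e^-$ pair, which has energy $\epsilon_i$ and position $x_i$. We define
\begin{equation}
S(x)=-\sum_{x_i<x}\ln(1-\epsilon_i/{\cal E}_i).
\end{equation}
For $y\le x$, energy conservation gives
$$T(y)\equiv{\cal E}(x)+W(x)-W(y)\le{\cal E}(y).$$
As $y$ moves backward across the $i$th pair, $T$ therefore grows by a factor of at least $(1-\epsilon_i/{\cal E}_i)^{-1}$. Other deposits can only increase it. Hence $T(0)/T(x)\ge e^{S(x)}$. Because $D(x)\le{\cal E}(x)$, it follows that
\begin{equation}
1+W(x)/D(x)\ge e^{S(x)}\label{path}
\end{equation}
for every track and every $x$.

Set $s=z/v_0$, and let lepton $j$ carry the fraction $p_j$ of ${\cal E}$. When it emits a pair with inelasticity $v$, the quantity $e^{-sS}$ is multiplied by $(1-p_jv)^s$. Given the earlier history, the mean fractional decrease of $e^{-sS}$ per unit length is
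\begin{equation}
\sum_j\int d\Gamma_j\,[1-(1-p_jv)^s]\ge\sum_jp_j\Phi_j(s)\ge\phi(z).
\end{equation}
The first step holds because the bracket is concave in $p_j$ and vanishes at $p_j=0$. The second is Eq.~(\ref{phi}): a lighter lepton has a larger $z$ at the same $s$, and $\phi$ increases for $z\ge1$.

Consequently $Z(x)=\exp[x\phi-sS(x)]$, stopped when the last lepton disappears, is a nonnegative supermartingale with $Z(0)=1$. Ville's inequality \cite{Ville} states that such a process ever reaches $e^\Lambda$ with probability at most $e^{-\Lambda}$. Equations (\ref{cut}) and (\ref{path}) imply $Z(x)\ge e^\Lambda$, which proves Eq.~(\ref{main}).

Two detector effects are easy to include. If the true $W/D$ can exceed the measured one by at most a known factor, one divides $g$ by that factor. If showers extend downstream by at most $\ell$, one replaces $g(x)$ by $g(x-\ell)$.

The approximations in Eq.~(\ref{rate}) fail at two extremes. Screening is incomplete for pairs below a few GeV, an effect opposed by the ionization that we have left out of $\Phi$. For muons above about $10^8$ GeV, the LPM effect thins the hardest pairs. These muons still deposit over $10^6$ GeV per km in pairs below $10^5$ GeV. That is about a hundred times the typical light of the brightest staus considered below, so they can be removed by a ceiling on $W$.

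\subsection{Stau Tracks}

Without recoil, the stau deposits form a Poisson process that is uniform in $x$ and independent of spin. The pair rate is $n(k)\,dk/k$, evaluated with $M=m_\mu$.

For photonuclear scattering we take the limit $v\to0$ at fixed $k$ in Eq.~(3.4) of Ref.~\cite{DRSS}, with no longitudinal contribution. We model the virtual photon cross section by a single pole, $\sigma_0m_0^2/(m_0^2+Q^2)$, in the spirit of Ref.~\cite{BB}. With $\sigma_0=150\ \mu$b and $m_0^2=0.5$ GeV$^2$,
\begin{align}
k\Bigl|\frac{d\Gamma_h}{dk}\Bigr|&=c_h\int_q^\infty\frac{dt}{t}\,\frac{1-q/t}{1+t}=c_hG(q),\\
G(q)&=(1+q)\ln(1+1/q)-1.\nonumber
\end{align}
Here $q=(km_\mu/m_0)^2$, and $c_h=\alpha n_N\sigma_0/\pi=0.0192$ km$^{-1}$ for the nucleon density $n_N$. The rate of deposits above $k$ is
\begin{align}
\Gamma_h(k)&=\frac{c_h}{2}\bigl[-{\rm Li}_2(-1/q)-G(q)\bigr]\nonumber\\
&\ge c_h\Bigl(\frac{1}{4q}-\frac{1}{24q^2}\Bigr)\quad{\rm for}\ q\ge1.\label{gh}
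\end{align}
It is decreasing and convex in $k$, since $G/k$ decreases.

As a check, the total mean loss in this model is $\beta_\stau=3.2\times10^{-9}$ cm$^2$/g for $m_\stau=150$ GeV. The parametrization used by RSU gives $3.7\times10^{-9}$ cm$^2$/g at $10^8$ GeV. The model omits the growth of $F_2$ with $Q^2$, so we expect it to underestimate the hard deposits on which the signal depends.

Since $\Gamma_h(0.1)<0.29$ km$^{-1}$, a stau crosses a distance $x$ with no photonuclear deposit above $k=0.1$ with probability at least $e^{-0.29x}$. Under this condition, the mean of $W(x)$ is $\bar b\,xE_*$, with
\begin{equation}
\bar b=(0.146+0.018)\ {\rm km}^{-1}+a/E_*.\label{bbar}
\end{equation}
The terms come from pairs, soft photonuclear scattering and ionization, with $a<0.4$ TeV/km. For $m_\stau=150$ GeV we may take $\bar b=0.17$ km$^{-1}$ at $10^8$ GeV and $\bar b=0.45$ km$^{-1}$ at $2\times10^6$ GeV.

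Staus are produced in pairs. We write $N=1$ for a single or resolved stau, and $N=2$ for two unresolved staus of equal energy, which doubles all rates.

\section{Stau signals}

\subsection{Required Track Length}

Consider a stau that makes a deposit $kE_*$ at distance $x$. It is selected if $W(x)\le g(x)kE_*$. The upstream deposits are independent of this one, so Markov's inequality and Eq.~(\ref{bbar}) bound the acceptance by
\begin{equation}
A\ge e^{-0.29Nx}\Bigl(1-\frac{N\bar b\,x}{k\,g(x)}\Bigr).\label{acc}
\end{equation}

\begin{table}[t]
\caption{Lower bounds on the acceptance $A$ from Eq.~(\ref{acc}), for $m_\stau=150$ GeV, $E_\stau=10^8$ GeV and $P_0=10^{-6}$. The stau loses a fraction $v$ of its energy after a distance $x$. A dash means that the bound is empty.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$M$&$v$&$x$ (km)&$z$&$\phi$ (km$^{-1}$)&$kg$&$N=1$&$N=2$\\ \hline
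$m_\mu$&0.1&0.2&80&123.8&0.151&0.73&0.49\\
$m_\mu$&0.01&1.0&5&33.7&0.446&0.46&0.13\\
$m_\tau$&0.1&1.5&4&29.2&0.494&0.31&--
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab1} shows the result for the events considered by RSU. For $v=0.1$, an upstream track of 200 m is enough to reject muons by a factor of $10^6$ while keeping most single staus. This is about a hundred times shorter than their estimate, and it covers muon bundles as well. For $v=0.01$, one kilometer is enough. The last row shows that the same cut, with $M=m_\tau$, also rejects tau leptons and their decays. The short tau lifetime, which we have not used, would help further.

On long tracks no hard deposit is needed. The two halves of a stau track have the same distribution, so $W(L/2)\le D(L/2)$ with probability at least $1/2$, whatever the cross sections and $N$. For $z=1.5$ and $P_0=10^{-6}$ we have $\phi=13.98$ km$^{-1}$, and $g(L/2)\ge1$ when $L\ge21.1$ km. At the length scale proposed by RSU, the cut thus identifies at least half of all staus. For comparison, only about 3\% of staus make a deposit with $v>0.01$ in 30 km in the model of Eq.~(\ref{gh}).

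\subsection{Stau to Muon Ratio}

The fraction $\eta$ of all stau tracks that is selected satisfies
\begin{equation}
\eta\ge N\int_{\Lambda/\phi}^Ldx\,e^{-0.29Nx}\,\Gamma_h\Bigl(0.1+\frac{N\bar b\,x}{g(x)}\Bigr).\label{eta}
\end{equation}
To see this, classify tracks by the position $x$ of their first photonuclear deposit above $k=0.1$. These classes are disjoint. The track is selected if this deposit exceeds $0.1+W/(gE_*)$ in units of $E_*$. Averaging over $W$ with Jensen's inequality, for the convex function $\Gamma_h$, gives Eq.~(\ref{eta}).

The function $x/g(x)$ decreases, so a lower sum is easily formed. For $L=1$ km we keep only the intervals $[0.5,0.7]$ and $[0.7,1]$ km. We evaluate $\Gamma_h$ at the left end of each with the second line of Eq.~(\ref{gh}), and the exponential at the right end. For example, $N=1$, $\bar b=0.17$, $z=8$ and $P_0=10^{-6}$ give the arguments 10.5 and 7.15, and the contributions $3.0\times10^{-4}$ and $8.1\times10^{-4}$. The results are in Table \ref{tab2}.

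\begin{table}[t]
\caption{Lower bounds on the efficiency $\eta$ per track for $L=1$ km, $M=m_\mu$ and $m_\stau=150$ GeV.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$E_\stau$ (GeV)&$P_0$&$z$&$N=1$&$N=2$\\ \hline
$10^8$&$10^{-6}$&8&$1.1\times10^{-3}$&$4.7\times10^{-4}$\\
$10^8$&$10^{-12}$&25&$2.8\times10^{-4}$&$1.1\times10^{-4}$\\
$2\times10^6$&$10^{-6}$&8&$1.7\times10^{-4}$&$6.9\times10^{-5}$\\
$2\times10^6$&$10^{-12}$&25&$4.2\times10^{-5}$&$1.6\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{main}) does not depend on the muon spectrum. The cut therefore multiplies the ratio of stau tracks to muon tracks by at least $\eta/P_0$, with atmospheric and astrophysical muons included. For single staus of $10^8$ GeV, this factor exceeds $10^3$ at $P_0=10^{-6}$ and $10^8$ at $P_0=10^{-12}$.

We can now turn the equal energy ratio $R$ of RSU into an observable one. Take a narrow energy bin, and let $f_\mu$ be the fraction of all muon tracks from the given direction that lie in it. After the cut,
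\begin{equation}
\frac{\rm stau\ events}{\rm muon\ events}\ge\frac{\eta}{NP_0}\,R\,f_\mu.
\end{equation}
With their smaller value $R=125$ at $2\times10^6$ GeV and the last row of Table \ref{tab2}, the right side is at least $10^9f_\mu$ for either $N$. It exceeds their largest ratio, 280, whenever $f_\mu>3\times10^{-7}$. Unlike that ratio, it requires no knowledge of the particle energy.

\subsection{Comparison with an Ideal Analysis}

The cut uses only two energy sums, so one may ask how much a complete analysis could gain. We cut off all loss spectra below a fixed energy $\epsilon_0>0$, and suppose that the position and energy of every deposit are known. Let $\eta_{\max}$ be the largest efficiency, for a stau of given $\gamma$, among all selections that pass a single muon of any energy with probability at most $e^{-\Lambda}$. As $\Lambda\to\infty$ at fixed $L$,
\begin{equation}
\sqrt{\frac{8}{c'L}}-o(1)\le\frac{\ln(1/\eta_{\max})}{\sqrt\Lambda}\le\sqrt{\frac{8}{c_pL}}+o(1),\label{opt}
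\end{equation}
where $c'=c_p+2c_h$. The two sides differ by 0.2\%, and the right side is reached by our cut.

For the right side, fix $0<\theta<1$. Apply the cut at $x=\theta L$ with $s=K$, and also require $D\ge KE_*$. A muon can pass only if its energy exceeds $KE_*$ up to $x$. The cutoff then removes only $v<\epsilon_0/(KE_*)$, which lowers $\Phi$ by at most
$$K\int_0^{\epsilon_0/(KE_*)}n\,du=O(\ln K).$$
The proof of Eq.~(\ref{main}) thus holds with $\phi=(c_p/2)\ln^2K-O(\ln K)$.

Choose a constant $w$ such that the stau has $W(\theta L)\le wE_*$ with probability at least $1/2$. If it also makes a deposit above $KE_*$ downstream, then $s\ln(1+W/D)\le w$. It is selected once $\theta L\phi\ge\Lambda+w$, which requires
$$\ln K=[1+o(1)]\sqrt{2\Lambda/(\theta c_pL)}.$$
The efficiency is at least $\frac12[1-e^{-(1-\theta)L\Gamma_h(K)}]$, which falls as $K^{-2}$. Letting $\theta\to1$ gives the right side of Eq.~(\ref{opt}).

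For the left side, consider any allowed selection, and a muon that enters with energy $3KE_*$. We restrict attention to deposit patterns with total energy at most $KE_*$. Along such a pattern the muon energy stays above $2KE_*$, and every loss has $v\le1/2$.

The muon rate at each $\epsilon$ is then at least half the stau rate. For pairs this follows from Eq.~(\ref{rate}), because $u\le k$ and $n$ decreases. For photonuclear scattering, the muon's photon flux factor is at least $(1-v)(1-Q_{\min}^2/Q^2)$, with $Q_{\min}^2=m_\mu^2v^2/(1-v)\le k^2m_\mu^2$. For knock-on electrons the relative factor is at least $1-v$.

The total muon rate is at most
$$R_K=(c'/2)\ln^2K+O(\ln K).$$
Here pairs supply $(c_p/2)\ln^2K$ and photonuclear scattering supplies $c_h\ln^2K$, while bremsstrahlung and knock-on electrons are at most $O(\ln K)$.

A pattern with $\nu$ deposits is therefore at least $2^{-\nu}e^{-LR_K}$ times as probable for the muon as for the stau. Let $C$ be the set of selected patterns with total energy at most $KE_*$. With stau averages, the Cauchy-Schwarz inequality gives
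\begin{equation}
e^{-\Lambda}\ge e^{-LR_K}\langle2^{-\nu}{\bf 1}_C\rangle\ge e^{-LR_K}\frac{\langle{\bf 1}_C\rangle^2}{\langle2^\nu\rangle}.
\end{equation}
Here $\langle2^\nu\rangle=e^{LR_\stau}$, where $R_\stau$ is the finite total stau rate. It follows that
\begin{equation}
\eta\le{\rm Prob}[W(L)>KE_*]+e^{-(\Lambda-LR_K-LR_\stau)/2}.
\end{equation}

By Eqs.~(\ref{mellin}) and (\ref{gh}), and because knock-on energies are bounded at fixed $\gamma$, the stau's $W(L)$ has finite moments of every order below 2. The first term is thus $O(K^{-2+\delta})$ for any $\delta>0$. We choose $\ln K=\theta\sqrt{2\Lambda/(c'L)}$. The second term is then exponentially small in $\Lambda$, and negligible beside $K^{-2}$. Letting $\delta\to0$ and $\theta\to1$ completes the derivation.

Equation (\ref{opt}) shows that rejection is cheap: the efficiency falls more slowly than any power of $P_0$. For $L=1$ km, the leading exponent changes $\eta$ by a factor of 4.3 between $P_0=10^{-6}$ and $10^{-12}$, close to the factor of about 4 in Table \ref{tab2}. The statement is asymptotic, however, and neglecting recoil requires $K\ll m_\stau/m_\mu$. We have not determined the optimum at finite $P_0$, and it may lie well above the tabulated bounds.

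\section{Conclusions}

We have shown that staus with a hard energy deposit can be separated from muons within a kilometer of ice. Energy conservation fixes the least energy that a muon must have had to produce the downstream light. Soft pair production makes it very unlikely that such a muon was faint upstream. The resulting bound, Eq.~(\ref{main}), needs no flux model and no resolution of individual showers. For the events with $v=0.1$ proposed by RSU, it reduces the required length from a few tens of kilometers to 200 m. The efficiency of the cut has the best possible leading dependence on the muon rejection.

The selected events look like showers with a faint incoming track. The showers are photonuclear, so they occur with or without mixing between the left-handed and right-handed staus.

The method improves the purity of a stau sample, but not the event rate, which is small for the masses allowed by colliders. The efficiency that we guarantee over 1 km is at the per mille level or below, and it depends on the photonuclear model, although the muon bound does not. Once muons are suppressed this strongly, taus (when $M=m_\mu$), accidental coincidences and reconstruction errors will set the background. Their evaluation requires a detector study.

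\end{document}
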